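\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Steady water waves of arbitrary amplitude\\ solve an ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
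\maketitle

\begin{abstract}
We reduce the steady water-wave problem to finitely many dimensions without any smallness assumption. For a given vorticity function and given bounds, all wave profiles, periodic or not, solve one autonomous ordinary differential equation, and each wave is determined by finitely many surface heights. If the flow has room for $N$ critical layers, the order of the equation is $O(N\sqrt{\log N})$. This is optimal up to the logarithm. The waves are two-dimensional gravity waves over a flat bed, with no stagnation on the surface.
\end{abstract}

\section{Introduction}

A steady water wave is a motion of an ideal fluid whose free surface advances without changing shape. It solves an elliptic free-boundary problem in an infinite strip, and two methods account for much of what is known about it. Bifurcation theory produces families of waves and follows them to large amplitude; see \cite{CS} for waves with vorticity, and \cite{Var,WW,KM} for flows with \emph{critical layers}, that is, regions of closed streamlines. Spatial dynamics \cite{Kir,GW} treats the horizontal coordinate as time. It describes all waves, whatever their behavior at infinity, by an ordinary differential equation, but only close to a laminar flow.

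Critical layers make the set of solutions much larger. Ehrnstr\"om, Escher and Wahl\'en \cite{EEW} showed that an affine vorticity function gives waves with any number of them, as well as waves composed of two Fourier modes, and they asked how many modes there can be. Trimodal waves were then found in \cite{EW}, linearized problems with arbitrarily large kernels in \cite{AV}, and waves with any number of modes in \cite{KL18}. Kozlov and Lokharu \cite{KL19} showed that the small waves near a laminar flow are governed by a Hamiltonian system with one degree of freedom for each mode.

These results are local, and they leave open how large the full set of steady waves is. Baesens and MacKay \cite{BM} proposed a finite-dimensional description of steep irrotational waves as an explanation of their bifurcations. To our knowledge, however, finite dimensionality has been established only in perturbative regimes, even without vorticity. An example is the near-critical regime treated in \cite{KKL}, where a wave is determined by the height and slope of its surface at one point.

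In this paper we prove that the problem is finite-dimensional at every amplitude, and we find its dimension up to a logarithm. Two numbers describe a class of waves. The first, $M$, bounds the depth, the slope and its H\"older norm, the velocity, and the reciprocal of the surface speed. The second, $N$, is the reciprocal of the smallest length scale in the flow. In particular the vorticity function satisfies $|\gamma'|\le MN^2$, which leaves room for about $N$ critical layers. We obtain two main results, with $C$ independent of $N$.
\begin{itemize}
\item[i)] Every surface profile in the class solves the same reversible equation
\[
\eta^{(k)}=F(\eta,\eta',\dots,\eta^{(k-1)}),\qquad k\le CN\sqrt{\log N},
\]
where $F$ is Lipschitz continuous (Theorem~\ref{thm:ode}).
\item[ii)] A wave in the class is determined, with Lipschitz stability, by its surface height at $CN\sqrt{\log N}$ equally spaced points (Theorem~\ref{thm:nodes}).
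\end{itemize}
No periodicity, symmetry, monotonicity or decay is assumed. For the affine vorticity functions of \cite{EEW}, no order below $2N/\pi-1$ is possible. It follows from i) and ii) that the set of waves has finite fractal dimension and finite topological entropy. We also show that finitely many readings of the bed pressure determine a unidirectional wave. Earlier recovery theorems for rotational waves, such as \cite{CW,HL}, use the pressure along the whole bed.

Our approach is a weighted maximum principle for the difference of two waves. It uses the similarity principle of Bers and Vekua, which was applied to Landis' conjecture by Kenig, Silvestre and Wang \cite{KSW}. It also uses an idea of Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN}: at a weighted maximum of the gradient, integration in the direction of increasing weight shows that the function is much smaller than its gradient. The factor $\sqrt{\log N}$ has its counterpart in their work. We combine the two ideas by applying the similarity principle only on the set where the gradient dominates. The resulting argument is short, and flexible enough to handle two different free boundaries.

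For comparison, Mielke \cite{Mie} obtained global reductions for semilinear elliptic equations in a \emph{fixed} strip. His method rests on a spectral gap, which in our scaling would call for about $N^2$ modes. Determining nodes were introduced by Foias and Temam \cite{FT} for the Navier--Stokes equations, and the passage from a Lipschitz embedding to an ordinary differential equation is familiar from attractor theory \cite{Rom}. Our results have limits. The surface is a graph, and the constants deteriorate as surface stagnation is approached. The function $F$ is not explicit, we do not endow the equation with a Hamiltonian structure, and we do not know whether the logarithm is needed.

Section~\ref{sec:prel} introduces the problem and the classes of waves. The maximum principle is proved in Section~\ref{sec:setting}, and the main theorems in Section~\ref{sec:reduction}. Section~\ref{sec:appl} gives their consequences and the lower bound.

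\section{Preliminaries}\label{sec:prel}

\subsubsection*{Stream-function formulation}
In a frame moving with the wave, the fluid occupies $\Omega=\{(x,y)\colon 0<y<\eta(x)\}$, between the bed $B$ and the surface $S$. The relative velocity is $(\psi_y,-\psi_x)$, where
\begin{equation}\label{eq:problem}
\begin{aligned}
\Delta\psi&=-\gamma(\psi) &&\text{in }\Omega,\\
\psi&=m &&\text{on }B,\\
\psi&=0 &&\text{on }S,\\
\tfrac12|\nabla\psi|^2+g\eta&=Q &&\text{on }S;
\end{aligned}
\end{equation}
see \cite{CS,EEW}. The pressure is
\begin{equation}\label{eq:pressure}
P=Q-\tfrac12|\nabla\psi|^2-gy-\int_0^\psi\gamma(p)\,dp.
\end{equation}
We fix the vorticity function $\gamma$, the gravity $g$ and the Bernoulli constant $Q$. The constant $m$ may vary from one wave to another.

\subsubsection*{Classes of waves}
Fix $\beta\in(0,1)$, let $M\ge1$ and $N\ge3$, and put
\[
K:=N\sqrt{\log N}\ge N.
\]

\begin{assumption}\label{ass:1}
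The function $\gamma\colon\R\to\R$ has Lipschitz constant at most $MN^2$, and $0\le g\le MN$.
\end{assumption}

\begin{assumption}\label{ass:2}
For all $x,x'\in\R$ the surface satisfies
\[
M^{-1}\le\eta(x)\le M,\qquad|\eta'(x)|\le M,\qquad|\eta'(x)-\eta'(x')|\le M|x-x'|^\beta.
\]
The stream function belongs to $C^{2,1}(\overline\Omega)$, and
\[
\psi_y\le-M^{-1}\ \text{ on }S,\qquad|\nabla^j\psi|\le MN^{j-1}\ \text{ a.e.\ in }\Omega,\quad j=1,2,3.
\]
\end{assumption}

Assumption~\ref{ass:1} is in force throughout, and $\WW$ denotes the set of solutions $(\eta,\psi)$ of \eqref{eq:problem} that satisfy Assumption~\ref{ass:2}. This set is invariant under horizontal translations and reflections. By the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence.

If $\gamma\in C^2$, every solution with bounded $C^{2+\beta}$-norms, with $\inf\eta>0$ and with $\inf_S|\nabla\psi|>0$ belongs to such a class. The bound on third derivatives follows from elliptic regularity, and one may have to reverse the flow and modify $\gamma$ outside the range of $\psi$. Nothing is assumed about the direction of the flow below the surface.

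Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $M$ and $\beta$. They never depend on $N$.

\begin{lemma}[Extension]\label{lem:ext}
There is $\rho=c/N\le1/(4M)$ such that the stream function of each wave in $\WW$ has a $C^{2,1}$-extension to $y\ge0$ with $|\nabla^j\psi|\le CN^{j-1}$ for $j=1,2,3$, and
\begin{equation}\label{eq:layer}
\psi_y\le-\frac1{2M}\qquad\text{for }|y-\eta(x)|\le\rho.
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta'=-\psi_x/\psi_y$ on $S$, we have $|\eta''|\le CN$ and $|\eta'''|\le CN^2$. For $0<t<1/(3MN)$ put
\[
\psi(x,\eta+t):=6\psi(x,\eta-t)-8\psi(x,\eta-2t)+3\psi(x,\eta-3t).
\]
This matches derivatives up to order two. Multiply by a cut-off function of $Nt$. The bounds are preserved because $|\psi|\le C/N$ in this layer, and \eqref{eq:layer} follows from $|\psi_{yy}|\le CN$.
\end{proof}

From now on all stream functions are extended in this way.

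\subsubsection*{The flattening transform}
Let $\Sigma:=\{z=\xi+it\colon0<t<1\}$.

\begin{lemma}[Flattening]\label{lem:conf}
Let $1/(2M)\le h\le M$ and $\|h'\|_{C^\beta(\R)}\le C$, and put $D=\{0<y<h(x)\}$. There is a conformal map $f\in C^1(\overline D)$ of $D$ onto $\Sigma$ that takes the bed to $t=0$ and the graph of $h$ to $t=1$. It satisfies $c\le|f'|\le C$, and $\re f$ increases with $x$ on both boundaries.
\end{lemma}

\begin{proof}
Let $v$ be the bounded harmonic function in $D$ that equals $0$ on the bed and $1$ on the graph. In $C^{1+\beta}$-domains the gradient is H\"older continuous up to the boundary and Hopf's lemma holds, with uniform constants \cite{Wid}. Hence $|\nabla v|\le C$ in $D$ and $v_y\ge c$ on $\partial D$. The maximum principle gives $v_y\ge c$ in $D$. The level sets of $v$ are therefore graphs, and the holomorphic function $f$ with $\im f=v$ maps each of them bijectively onto a horizontal line.
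\end{proof}

In particular $f$ and $f^{-1}$ have Lipschitz constants at most $C$. We are free to add a real constant to $f$.

\subsubsection*{The distance between two waves}
For two waves $(\eta_1,\psi_1)$ and $(\eta_2,\psi_2)$ in $\WW$, with domains $\Omega_j$ and surfaces $S_j$, we write
\[
\zeta:=\eta_1-\eta_2,\qquad w:=\psi_1-\psi_2,
\]
and
\[
\DD(x):=|\zeta(x)|+|\zeta'(x)|+\max_{0\le y\le\min(\eta_1(x),\eta_2(x))}\bigl(|w(x,y)|+|\nabla w(x,y)|\bigr).
\]
Note that $\DD\le C$. The next lemma is a standard consequence of the partial hodograph transform; compare \cite{CE}.

\begin{lemma}[Higher derivatives]\label{lem:higher}
The profiles of the waves in $\WW$ are smooth. For each $j$ there is a constant $L_j$, which may depend on $N$, such that
\[
|\eta^{(j)}|\le L_j,\qquad|\zeta^{(j)}(x)|\le L_j\max_{|x'-x|\le1}\DD(x').
\]
\end{lemma}

\begin{proof}
Let $p_0=\rho/(4M)$. By \eqref{eq:layer}, for $0\le p\le p_0$ the streamline $\psi=p$ next to the surface is a graph $y=Y(x,p)$, with $\eta-\rho/2\le Y\le\eta$ and $Y(x,0)=\eta(x)$. The function $Y$ is bounded in $C^{2,1}$, satisfies $-2M\le Y_p\le-c$, and solves
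\begin{align*}
(1+Y_x^2)Y_{pp}-2Y_xY_pY_{xp}+Y_p^2Y_{xx}&=\gamma(p)Y_p^3,\\
\frac{1+Y_x^2}{2Y_p^2}+gY&=Q\qquad\text{at }p=0.
\end{align*}
The difference of two such functions solves a linear, homogeneous, uniformly elliptic equation with an oblique boundary condition, to which the local Schauder estimates \cite[Section~6.7]{GT} apply. Applied to difference quotients in $x$, they show inductively that every $\partial_x^jY$ is bounded in $C^{2+\beta}$ for $p\le p_0/2$. The function $\gamma(p)$ is never differentiated in this process. We may now differentiate the linear problem for $Y_1-Y_2$ in $x$. The same estimates give
\[
|\zeta^{(j)}(x)|\le L_j\sup\{|Y_1-Y_2|(x',p)\colon|x'-x|\le1,\ 0\le p\le p_0\}.
\]
It remains to see that $|Y_1-Y_2|(x,p)\le CN\DD(x)$. This is clear if $|\zeta(x)|>\rho/2$. Otherwise suppose that $Y_1\le Y_2$, say. The point $(x,Y_1)$ lies in both fluids and within $\rho$ of $S_2$, so \eqref{eq:layer} gives $Y_2-Y_1\le2M|w(x,Y_1)|$.
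\end{proof}

\section{Function-theoretic setting}\label{sec:setting}

This section makes no reference to water waves. We write $\db=\frac12(\partial_\xi+i\partial_t)$.

\subsubsection*{The weight}
For $a>0$ let $E:=[-a,a]+i$, a segment of the upper boundary of $\Sigma$. The \emph{ascending path} $z(\tau)$ from a point of $\overline\Sigma$ is defined as follows. The coordinate $\xi$ moves towards $0$ and the coordinate $t$ towards $1$, each with unit speed until it arrives. The path ends when it meets $E$.

\begin{lemma}[Weight]\label{lem:weight}
There are absolute constants $a_0\in(0,1/4)$, $c$ and $C$ such that for $0<a\le a_0$ there is a function $H\in C^1(\overline\Sigma)$, harmonic in $\Sigma$, with the following properties.
\begin{itemize}
\item[i)] $|\nabla H(z)|\le C+C(a+|z-i|)^{-1}$.
\item[ii)] The outward normal derivative of $H$ is non-positive on $\partial\Sigma\setminus E$.
\item[iii)] $\frac{d}{d\tau}H(z(\tau))\ge c$ almost everywhere along every ascending path.
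\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be smooth, even, positive on $(-1,1)$, zero elsewhere and non-increasing on $[0,1]$, with integral one. Put $q_a=a^{-1}q(\cdot/a)$ and
\[
\Lambda(z):=\frac1\pi\int\log\Bigl|\sinh\frac{\pi(z-\sigma)}2\Bigr|\,q_a(\sigma)\,d\sigma,
\]
so that
\[
\Lambda_\xi-i\Lambda_t=\frac12\int\coth\frac{\pi(z-\sigma)}2\,q_a(\sigma)\,d\sigma.
\]
Then $\Lambda_t\ge0$ is the Poisson integral in $\Sigma$ with boundary values $q_a$ on $t=0$ and $0$ on $t=1$. Moreover, $\Lambda$ is even in $\xi$ and non-decreasing in $|\xi|$. Indeed, the kernel has these properties, and convolution with $q_a$ preserves them.

The Cauchy integral $\int q(\sigma)(u-\sigma)^{-1}d\sigma$ has no zeros in $\im u\ge0$: its imaginary part is negative except for real $u$ with $|u|\ge1$, where its real part is non-zero. Its modulus is therefore comparable to $(1+|u|)^{-1}$. Since $\frac12\coth(\pi z/2)-1/(\pi z)$ is bounded in $\Sigma$, we find
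\[
\frac c{a+|z|}-C\le|\nabla\Lambda(z)|\le\frac C{a+|z|}+C.
\]
Outside any neighborhood of the origin, $\Lambda_\xi-i\Lambda_t$ tends uniformly to $\frac12\coth(\pi z/2)$ as $a\to0$. This limit vanishes in $\overline\Sigma$ only at $i$, and tends to $\pm\frac12$ at the two ends. Hence, if $a_0$ is small,
\begin{equation}\label{eq:Lambda}
|\nabla\Lambda(z)|\ge c\qquad\text{for }|z-i|\ge1/4.
\end{equation}

Next let $H_0(z):=\log|\cosh(\pi(z-i)/4)|$. Its gradient
\[
\nabla H_0=\frac\pi4\,\frac{\bigl(\sinh(\pi\xi/2),\ \sin(\pi(1-t)/2)\bigr)}{\cosh(\pi\xi/2)+\cos(\pi(1-t)/2)}
\]
is bounded, and $\partial_tH_0-|\partial_\xi H_0|\ge c$ for $|z|\le1/4$. Define
\[
H(\xi,t):=\theta H_0(\xi,t)-\Lambda(\xi,1-t),
\]
where $\theta>0$ is small. Then i) and ii) hold. Along an ascending path the derivative of $H$ equals
\[
\theta\bigl(\partial_tH_0-|\partial_\xi H_0|\bigr)+\bigl(|\Lambda_\xi|+\Lambda_t\bigr)(\xi,1-t).
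\]
This remains true after one coordinate has stopped, because the corresponding derivatives then vanish. The expression is at least $c\theta$ for $|z|\le1/4$. Elsewhere it is at least $c-C\theta$, by \eqref{eq:Lambda}. This proves iii).
\end{proof}

\subsubsection*{The similarity principle}
Fix $C_0\ge1$ and let $\Pi:=\{z\in\Sigma\colon\min(t,1-t)\le C_0/N\}$. For the rest of this section, constants depend only on $C_0$.

\begin{lemma}[Cauchy transform]\label{lem:cauchy}
Let $G$ be measurable in $\Sigma$, with $|G|\le C_0N^2/K+C_0N\mathbf 1_\Pi$. There is a continuous function $s\in W^{1,2}_{\rm loc}(\Sigma)$, real on $\partial\Sigma$, such that $\db s=G$ and
\begin{equation}\label{eq:s}
|s(z)-s(z')|\le C(1+K|z-z'|),\qquad z,z'\in\overline\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Extend $G$ to the cylinder $\mathbb C/2i\mathbb Z$ by $G(\bar z)=\overline{G(z)}$. With $\kappa(z)=\frac\pi2\coth(\pi z/2)$, put
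\[
s(z):=\frac1\pi\iint\bigl(\kappa(z-v)-\kappa(-v)\bigr)G(v)\,dv,
\]
where $dv$ is area on the cylinder. Then $\db s=G$. Since $s(\bar z)=\overline{s(z)}$ and $s$ has period $2i$, it is real on $\partial\Sigma$.

Let $d=|z-z'|\le1/K$, and measure distances on the cylinder. The function $|\kappa(z-v)-\kappa(z'-v)|$ is at most $Cd\,|z-v|^{-2}$ when $|z-v|\ge2d$, and at most $C|z-v|^{-1}+C|z'-v|^{-1}$ when $|z-v|\le2/N$. Its integral over the cylinder is thus at most $Cd\log(2/d)\le C(\log K)/K$. Its integral over $\Pi$ and the mirror image of $\Pi$ is at most $C/N$: the part with $|z-v|\le2/N$ contributes $C/N$, and the rest contributes $Cd$. Therefore
\[
|s(z)-s(z')|\le C\frac{N^2\log K}{K^2}+C\le C.
\]
Subdividing a general segment gives \eqref{eq:s}.
\end{proof}

\subsubsection*{The maximum principle}
Let $T\subset\partial\Sigma$ be closed. Consider a real function $w\in C^1(\overline\Sigma)$ and a complex Lipschitz function $Z$, both bounded. We call $(w,Z)$ \emph{admissible outside $T$} if
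\begin{align}
|\nabla w|&\le C_0(|Z|+N|w|),\label{eq:adm1}\\
|\db Z|&\le C_0N^2|w|+C_0N\mathbf 1_\Pi|Z|\qquad\text{a.e.},\label{eq:adm2}
\end{align}
and if on each component of $\partial\Sigma\setminus T$ the function $Z$ is either real throughout or imaginary throughout. We put
\[
\Theta:=\max(|Z|,K|w|).
\]
By \eqref{eq:adm1} we have $|\nabla w|\le2C_0\Theta$.

\begin{proposition}[Weighted maximum principle]\label{prop:max}
There is a constant $C_1$ with the following property. Let $0<a\le a_0$ and $A\ge C_1K$, and let $(w,Z)$ be admissible outside a set $T$ that does not meet $[-2a,2a]+i$. Then there is a continuous function $\Phi$ on $\overline\Sigma$ such that
\begin{equation}\label{eq:ascent}
\Phi(z(\tau))\ge\Phi(z(0))+cA\tau-C
\end{equation}
along ascending paths, and such that $\Theta e^\Phi$ attains its maximum. Either this maximum is attained on $T$, or there is $z_1\in E$ for which
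\begin{equation}\label{eq:global}
\Theta(z)\le\bigl(e^{|\xi|}/a\bigr)^{CA}\,\Theta(z_1),\qquad z\in\overline\Sigma,
\end{equation}
and, for $|z-z_1|\le a/(2A)$,
\begin{equation}\label{eq:local}
|\nabla w(z)|\le C\Theta(z_1),\qquad|Z(z)-Z(z_1)|\le C\Bigl(\frac{A|z-z_1|}a\Bigr)^{1/2}\Theta(z_1).
\end{equation}
The constants $c$ and $C$ do not depend on $a$ or $A$.
\end{proposition}

\begin{proof}
Let $U:=\{|Z|>K|w|\}$, which is relatively open in $\overline\Sigma$. Put $G=\db Z/Z$ in $U$ and $G=0$ elsewhere. By \eqref{eq:adm2}, Lemma~\ref{lem:cauchy} applies. The function $Ze^{-s}$ is then holomorphic and free of zeros in $U\cap\Sigma$. Define
\[
\Phi:=AH-\re s.
\]
For large $C_1$, Lemma~\ref{lem:weight}~iii) and \eqref{eq:s} give \eqref{eq:ascent}. In particular $\Phi\to-\infty$ as $|\xi|\to\infty$, so $\Theta e^\Phi$ attains its maximum $\mathfrak m$. We may assume that $\mathfrak m>0$, and that the maximum is not attained on $T$. We claim that
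\begin{equation}\label{eq:claim}
\Theta(z_1)e^{\Phi(z_1)}\ge c\,\mathfrak m\qquad\text{for some }z_1\in E.
\end{equation}

Among the maximum points choose one, $z_0$, with the largest real part. If $z_0\in E$ we are done. If not, follow the ascending path from $z_0$ to its end point $z_1\in E$. By \eqref{eq:ascent},
\[
\Theta(z(\tau))\le\mathfrak m\,e^{-\Phi(z(\tau))}\le Ce^{-cA\tau}\Theta(z_0).
\]
Integrating $\nabla w$ along the path, we obtain
\[
K|w(z_0)|\le K|w(z_1)|+C\frac KA\Theta(z_0)\le K|w(z_1)|+\frac14\Theta(z_0)
\]
if $C_1$ is large. If $K|w(z_1)|\ge\Theta(z_0)/2$, then \eqref{eq:claim} follows from \eqref{eq:ascent}.

In the opposite case $K|w(z_0)|<\Theta(z_0)$, so that $z_0\in U$. Near $z_0$ the function
\[
u:=\log(\Theta e^\Phi)=\log|Ze^{-s}|+AH
\]
is then harmonic, and it has a maximum at $z_0$. If $z_0$ is an interior point, $u$ is constant near $z_0$. If $z_0\in\partial\Sigma\setminus(E\cup T)$, then $Ze^{-s}$ has constant argument on the boundary near $z_0$. By Schwarz reflection, $\log|Ze^{-s}|$ is smooth there and has zero normal derivative. The outward derivative of $u$ is thus non-positive, by Lemma~\ref{lem:weight}~ii), and Hopf's lemma shows again that $u$ is constant near $z_0$. In both cases there are maximum points to the right of $z_0$. This contradiction proves \eqref{eq:claim}.

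It follows that $\Theta(z)\le C\Theta(z_1)e^{\Phi(z_1)-\Phi(z)}$. By Lemma~\ref{lem:weight}~i) and \eqref{eq:s}, the exponent is at most $CA(|\xi|+\log(1/a))$, which gives \eqref{eq:global}. On the half-disc of radius $R=a/A$ about $z_1$ the exponent is at most $C$. There we have $\Theta\le C\Theta(z_1)$ and, by \eqref{eq:adm2}, $|\db Z|\le CN\Theta(z_1)\le C\Theta(z_1)/R$. The boundary condition lets us reflect $Z$ to the full disc with the same bounds. The Cauchy--Pompeiu formula now gives the H\"older estimate in \eqref{eq:local}.
\end{proof}

The reflection $t\mapsto1-t$, combined with conjugation of $Z$, preserves admissibility. The proposition therefore holds equally well with $E$ on the lower boundary.

\section{Reduction}\label{sec:reduction}

Here we prove the two main theorems. The first step is to show that the difference of two waves gives an admissible pair wherever the surfaces are close.

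\begin{lemma}[The difference of two waves]\label{lem:diff}
Consider two waves in $\WW$. Let $J$ be a closed interval, possibly unbounded, on which $|\zeta|\le\rho$. Let $h$, $D$ and $f$ be as in Lemma~\ref{lem:conf}, and suppose that
\begin{equation}\label{eq:h}
h\le\eta_1,\qquad h=\eta_1\text{ on }J,\qquad\zeta(x)\le\rho\text{ whenever }h(x)>\eta_2(x).
\end{equation}
Let $T$ be the image under $f$ of the part of the graph of $h$ that does not lie over the interior of $J$. Then there is a function $Z$ on $\overline D$ with
\begin{equation}\label{eq:Zw}
|Z|\le C(|\nabla w|+N|w|),\qquad Z=-iw_y\ \text{ on }B,
\end{equation}
such that $(w\circ f^{-1},Z\circ f^{-1})$ is admissible outside $T$, with $C_0\le C$. On the part of $S_1$ over $J$,
\begin{equation}\label{eq:trace}
c|\zeta|\le|w|\le C|\zeta|,\qquad|\nabla w|\le C(|\zeta'|+N|\zeta|),\qquad|\zeta'|\le C(|\nabla w|+N|w|).
\end{equation}
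\end{lemma}

\begin{proof}
We begin with the interior. The residual $\Delta\psi_2+\gamma(\psi_2)$ vanishes in $\Omega_2$ and has Lipschitz constant at most $CN^2$. By \eqref{eq:h}, a point of $D\setminus\Omega_2$ lies between the two surfaces, at a place where these are at most $\rho$ apart. There \eqref{eq:layer} gives $\psi_1\ge0$ and $-\psi_2\ge(y-\eta_2)/(2M)$. The residual is consequently at most $CN^2(y-\eta_2)\le CN^2w$ in modulus. Together with Assumption~\ref{ass:1}, this yields
\begin{equation}\label{eq:interior}
|\Delta w|\le CN^2|w|\qquad\text{in }D.
\end{equation}

Next consider the point $(x,\eta_1(x))$ for $x\in J$. Here $w=-\psi_2$, which gives the first part of \eqref{eq:trace}. On $S_j$ we have
\[
\nabla\psi_j=\sqrt{2(Q-g\eta_j)}\;\frac{(\eta_j',-1)}{(1+\eta_j'^2)^{1/2}},\qquad\eta_j'=-\frac{\psi_{j,x}}{\psi_{j,y}},
\]
and the square root lies between $M^{-1}$ and $M$. Since $g\le MN$, and $\nabla\psi_2$ changes by at most $CN|\zeta|$ between the surfaces, the rest of \eqref{eq:trace} follows.

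Let $\BB_j=\frac12|\nabla\psi_j|^2+gy-Q$. Both $\BB_2$ and $\psi_2$ vanish on $S_2$. Hence $\BB_2=b\psi_2$ at $(x,\eta_1(x))$, where
\[
b(x):=\frac{\int_0^1\partial_y\BB_2(x,\eta_2+\tau\zeta)\,d\tau}{\int_0^1\partial_y\psi_2(x,\eta_2+\tau\zeta)\,d\tau},\qquad|b|\le CN,\quad|b'|\le CN^2.
\]
As $\BB_1=0$ and $\psi_1=0$ on $S_1$, we obtain
\[
\tfrac12(\nabla\psi_1+\nabla\psi_2)\cdot\nabla w=\BB_1-\BB_2=bw.
\]
Division by $\frac12(\psi_{1,y}+\psi_{2,y})$ turns this into
\begin{equation}\label{eq:robin}
w_y+\lambda w_x=\mu w,\qquad|\lambda|\le C,\quad|\lambda'|+|\mu|\le CN,\quad|\mu'|\le CN^2.
\end{equation}
Extend $\lambda$ and $\mu$ from $J$ to $\R$ by constants. Multiply them by a cut-off function of $(h(x)-y)/\rho$ that equals one on the graph of $h$ and vanishes for $h-y\ge\rho$. The resulting functions on $D$ obey the same bounds, with gradients in place of derivatives. Define
\[
Z:=(1-i\lambda)(w_x-iw_y)+i\mu w.
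\]
Then $\im Z=0$ on $S_1$ over $J$, by \eqref{eq:robin}. On the bed $w$ is constant and $\lambda=\mu=0$, so $Z=-iw_y$. We have $|\nabla w|\le|Z|+CN|w|$ and the bound in \eqref{eq:Zw}. Finally $\db(w_x-iw_y)=\frac12\Delta w$, so \eqref{eq:interior} gives
\[
|\db Z|\le CN^2|w|+CN\mathbf 1_{\{h-y\le\rho\}}|\nabla w|\le CN^2|w|+CN\mathbf 1_{\{h-y\le\rho\}}|Z|.
\]
Since $c\le|f'|\le C$ and $\rho=c/N$, these inequalities become \eqref{eq:adm1} and \eqref{eq:adm2} in $\Sigma$.
\end{proof}

We shall identify points and functions in $D$ with their images in $\Sigma$.

\subsubsection*{Determination by surface heights}

\begin{theorem}[Finite determination]\label{thm:nodes}
There is a constant $C_*=C_*(M,\beta)$ with the following property. Let $n\ge C_*K$ be an integer, let $0<\ell\le1$, and put $x_j=j\ell/n$ for $|j|\le n$. Then any two waves in $\WW$ satisfy
\begin{equation}\label{eq:main}
\DD(x)\le n\Bigl(\frac{e^{1+|x|}}\ell\Bigr)^{C_*K}\max_{|j|\le n}|\eta_1(x_j)-\eta_2(x_j)|,\qquad x\in\R.
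\end{equation}
In particular, the two waves coincide if their surfaces agree at the points $x_j$.
\end{theorem}

\begin{proof}
Let $\delta$ denote the maximum in \eqref{eq:main}. Let $r=\rho/(2C_2)$, where $C_2\ge1$ is the constant in \eqref{eq:zeta} below. Thus $r=c/N$. We may assume that $2n\delta/\ell\le r$, for otherwise \eqref{eq:main} follows from $\DD\le C$. For large $C_*$ we then have $|\zeta|\le\delta+2M\ell/n<r$ on $[-\ell,\ell]$. Let $I=(x_-,x_+)$ be the component of $\{|\zeta|<r\}$ that contains this interval, and put $J:=[x_--r,x_++r]\cap\R$.

\medskip\noindent\emph{Step 1: the domain.}
Outside $I$ the two surfaces may be far apart. We therefore choose a domain that bends away from both of them there.

Let $l=r^{1/(1+\beta)}$. By the mean value theorem there is $x_*\in[-\ell,\ell]$ with $|\zeta'(x_*)|\le2n\delta/\ell\le r\le l^\beta$. Every $x\in\overline I$ is either within distance $l$ of $x_*$, or an end point of a subinterval of $\overline I$ of length $l$. Such a subinterval contains a point where $|\zeta'|\le2r/l=2l^\beta$. By the H\"older continuity of $\zeta'$, it follows that $|\zeta'|\le Cl^\beta$ on $\overline I$. Taylor's formula at $x_\pm$ and Young's inequality now give
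\begin{equation}\label{eq:zeta}
|\zeta(x)|\le C_2\bigl(r+d(x)^{1+\beta}\bigr),\qquad d(x):=\dist(x,J),
\end{equation}
with $C_2$ independent of $r\le1$. In particular $|\zeta|\le\rho$ on $J$.

Choose $\chi\in C^{1+\beta}([0,\infty))$ with $\chi(0)=\chi'(0)=0$ and
\[
\min(1,4MC_2d^{1+\beta})\le\chi(d)\le1.
\]
Define
\[
h:=\bigl(1-\chi(d)\bigr)\eta_1+\frac{\chi(d)}{2M}.
\]
This function satisfies the hypotheses of Lemma~\ref{lem:conf} and the first two conditions in \eqref{eq:h}. If $h(x)>\eta_2(x)$, then $\chi(d)<1$, and so
\[
\zeta>\eta_1-h\ge\frac{\chi(d)}{2M}\ge2C_2d^{1+\beta}.
\]
By \eqref{eq:zeta} this forces $d^{1+\beta}<r$ and $\zeta<2C_2r=\rho$. Hence Lemma~\ref{lem:diff} applies.

Normalize $f$ so that $f(0,\eta_1(0))=i$. Choose $a=c\ell\le a_0$ so that $[-2a,2a]+i$ lies in the image of the surface over $(-\ell,\ell)$. We use Proposition~\ref{prop:max} with $A=C_3K$, where $C_3\ge C_1$ is fixed in the next step. As before, $\mathfrak m=\max\Theta e^\Phi$.

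\medskip\noindent\emph{Step 2: the maximum is not attained on $T$.}
Suppose that $x_+<\infty$, and let $p_+=(x_+,\eta_1(x_+))$. Since $|\zeta(x_+)|=r$, \eqref{eq:trace} gives
\[
\Theta(p_+)\ge cKr,\qquad|w(p_+)|\le Cr.
\]
Let $p=(x,h(x))$ with $x\ge x_++r$. From $|\nabla w|\le C$ we get $|w(p)|\le C(x-x_+)$. By \eqref{eq:Zw}, and because $Kr\ge c$,
\[
\Theta(p)\le C+CK|w(p)|\le CK(x-x_+).
\]
The ascending path from $p$ runs along the upper boundary and passes through $p_+$. Therefore \eqref{eq:ascent} yields
\[
\Theta(p)e^{\Phi(p)}\le C\,\frac{x-x_+}r\,e^{-cA(x-x_+)}\,\Theta(p_+)e^{\Phi(p_+)}\le\frac C{Ar}\,\mathfrak m.
\]
Since $Ar\ge cC_3$, we may fix $C_3$ so that the right-hand side is less than $\mathfrak m$. The left part of $T$ is treated in the same way. We thus obtain a point $z_1\in E$ for which \eqref{eq:global} and \eqref{eq:local} hold.

\medskip\noindent\emph{Step 3: the value at $z_1$.}
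Write $\Theta_1=\Theta(z_1)$. The point $z_1$ lies on the arc of $S_1$ over some interval $[x_j,x_{j+1}]$. In $\Sigma$ this arc has length at most $Ca/n$, which is less than $a/(2A)$ for large $C_*$. At its ends $|w|\le C\delta$. By \eqref{eq:local},
\[
K|w|\le CK\delta+C\frac Kn\Theta_1
\]
on the whole arc. The arc contains a point at which $|\zeta'|\le2n\delta/\ell$. At that point $|Z|\le Cn\delta/\ell+CN|w|$, by \eqref{eq:Zw} and \eqref{eq:trace}. Using \eqref{eq:local} once more, we conclude that
\[
\Theta_1\le\frac{Cn\delta}\ell+C\Bigl(\frac Kn+\Bigl(\frac An\Bigr)^{1/2}\Bigr)\Theta_1.
\]
For large $C_*$ the last term can be absorbed, and $\Theta_1\le Cn\delta/\ell$.

\medskip\noindent\emph{Step 4: conclusion.}
Over $\overline I$ the domain $D$ coincides with $\Omega_1$. By \eqref{eq:adm1} and \eqref{eq:trace}, we have $\DD(x)\le C\max_y\Theta(x,y)$ for $x\in\overline I$. As $|\xi|\le C(1+|x|)$, the estimate \eqref{eq:global} gives
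\[
\DD(x)\le n\bigl(e^{1+|x|}/\ell\bigr)^{CK}\delta,\qquad x\in\overline I.
\]
For $x>x_+$ we use $\DD(x)\le C\le CN\DD(x_+)$, which holds because $\DD(x_+)\ge r$. The factor $CN$ is absorbed by enlarging $C_*$. The case $x<x_-$ is the same.
\end{proof}

\subsubsection*{The differential equation}
By Theorem~\ref{thm:nodes},
\[
d_\WW\bigl((\eta_1,\psi_1),(\eta_2,\psi_2)\bigr):=\max_{|x|\le2}|\eta_1(x)-\eta_2(x)|
\]
is a metric on $\WW$, and it induces the topology of locally uniform convergence.

\begin{theorem}[Global reduction]\label{thm:ode}
Let $k:=\lfloor C_*N\sqrt{\log N}\rfloor+1$.
\begin{itemize}
\item[i)] The map
\[
(\eta,\psi)\mapsto\bigl(\eta(0),\eta'(0),\dots,\eta^{(k-1)}(0)\bigr)
\]
is a bi-Lipschitz homeomorphism of $(\WW,d_\WW)$ onto a compact set $\KK\subset\R^k$.
\item[ii)] There is a Lipschitz function $F\colon\R^k\to\R$ such that the profiles of the waves in $\WW$ are exactly the solutions of
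\begin{equation}\label{eq:ode}
\eta^{(k)}=F(\eta,\eta',\dots,\eta^{(k-1)})
\end{equation}
with initial data in $\KK$. The set $\KK$ is invariant under the flow of \eqref{eq:ode}, and the equation is invariant under $x\mapsto-x$.
\end{itemize}
\end{theorem}

\begin{proof}
For two waves in $\WW$ put
\[
\epsilon:=\max_{0\le j<k}|\zeta^{(j)}(0)|,\qquad\DD_*:=\max_{|x|\le2}\DD(x).
\]
By Taylor's formula and Lemma~\ref{lem:higher}, we have $|\zeta(x)|\le e\epsilon+L_k\ell^k\DD_*$ for $|x|\le\ell\le1$. Theorem~\ref{thm:nodes} with $n=k$ gives
\[
\DD_*\le k\,e^{3C_*K}\ell^{-C_*K}\bigl(e\epsilon+L_k\ell^k\DD_*\bigr).
\]
Since $k>C_*K$, we can choose $\ell$, independently of the two waves, so that the coefficient of $\DD_*$ on the right is at most $1/2$. Hence $d_\WW\le\DD_*\le L\epsilon$ for a constant $L$. Conversely, $\epsilon$ is bounded by a multiple of $\DD_*$, by Lemma~\ref{lem:higher}, and $\DD_*$ is bounded by a multiple of $d_\WW$, by Theorem~\ref{thm:nodes}. This proves i).

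For $v\in\KK$, let $F(v)$ be the value of $\eta^{(k)}(0)$ for the wave corresponding to $v$. Because $|\zeta^{(k)}(0)|\le L_k\DD_*\le L_kL\epsilon$, the function $F$ is Lipschitz on $\KK$. Extend it to a Lipschitz function on $\R^k$. Let $\mathcal R$ be the map that changes the sign of the derivatives of odd order. As $\WW$ is invariant under reflection, $F\circ\mathcal R=(-1)^kF$ on $\KK$. Replacing $F$ by $\frac12(F+(-1)^kF\circ\mathcal R)$, we make this identity hold everywhere.

Since $\WW$ is invariant under translation, every profile solves \eqref{eq:ode} on $\R$ and its derivatives remain in $\KK$. By uniqueness for the initial-value problem, every solution starting in $\KK$ is such a profile.
\end{proof}

\begin{rem}
Solutions of \eqref{eq:ode} that start outside $\KK$ need not be water waves. They can be excluded at the cost of one more variable. Write \eqref{eq:ode} as a system for $v\in\R^k$, and add the equation $u'=|u|+\dist(v,\KK)$. If $u$ is bounded on $\R$, it is monotone and integrable, and hence zero. The waves in $\WW$ thus correspond exactly to the bounded solutions of a Lipschitz system in $\R^{k+1}$.
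\end{rem}

\section{Applications and examples}\label{sec:applications}\label{sec:appl}

In this section $k$ is the integer from Theorem~\ref{thm:ode}, and $x_j=j/k$ for $|j|\le k$.

\begin{corollary}[The size of the set of waves]
The space $(\WW,d_\WW)$ has upper box dimension at most $k$. Horizontal translation on $\WW$ has topological entropy at most $CN^2\log N$. An almost periodic wave in $\WW$ has at most $k$ rationally independent frequencies.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:ode}~i). By Theorem~\ref{thm:nodes}, translation by $\tau>0$ has Lipschitz constant at most $ke^{C_*K(3+\tau)}$. The entropy of a Lipschitz map is at most the upper box dimension times the positive part of the logarithm of the Lipschitz constant \cite[Section~3.2]{KH}. Dividing by $\tau$ and letting $\tau\to\infty$, we obtain the bound $C_*kK$.

The closure of the translates of an almost periodic profile is a compact abelian group. Its topological dimension is the rank of the frequency module, and it embeds in $\R^k$.
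\end{proof}

\begin{corollary}[Finite tests for symmetry and periodicity]
A wave in $\WW$ is symmetric about $x=0$ if $\eta(x_j)=\eta(-x_j)$ for all $j$. It has period $X$ if $\eta(x_j+X)=\eta(x_j)$ for all $j$. Two waves in $\WW$ with $\eta_1-\eta_2=o(e^{-C_*Kx})$ as $x\to\infty$ coincide.
\end{corollary}

\begin{proof}
For the first two statements, apply Theorem~\ref{thm:nodes} to the wave and its reflection or translate. For the third, apply it at the points $X+x_j$ and let $X\to\infty$.
\end{proof}

The next result extends the question about kernels raised in \cite{EEW} from laminar flows to arbitrary waves. The bound holds for perturbations of all periods at once.

\begin{corollary}[Kernels at arbitrary amplitude]
Let $\gamma\in C^1$ and $(\eta,\psi)\in\WW$. The solutions $\phi$ of the linearized problem
\[
\Delta\phi+\gamma'(\psi)\phi=0\ \text{ in }\Omega,\qquad\phi=0\ \text{ on }B,\qquad\nabla\psi\cdot\nabla\phi=\frac{\nabla\psi\cdot\nabla\psi_y+g}{\psi_y}\,\phi\ \text{ on }S,
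\]
that are bounded in $C^2(\overline\Omega)$ form a space of dimension at most $CN\sqrt{\log N}$.
\end{corollary}

\begin{proof}
The function $w=\phi$ satisfies \eqref{eq:interior} in $\Omega$ and a condition of the form \eqref{eq:robin} on all of $S$. The construction in Lemma~\ref{lem:diff} therefore gives an admissible pair with $T=\emptyset$. Put $\zeta(x)=\phi(x,\eta(x))$. The normal derivative of $\phi$ on $S$ is at most $CN|\phi|$ in modulus, so \eqref{eq:trace} holds. Suppose that $\zeta(j/n)=0$ for $|j|\le n$, where $n=\lceil CK\rceil$ and $C$ is large. Step~3 of the proof of Theorem~\ref{thm:nodes} gives $\Theta(z_1)=0$, and then $\phi=0$ by \eqref{eq:global}. The dimension is thus at most $2n+1$.
\end{proof}

\begin{corollary}[Recovery from finitely many pressure gauges]
Consider two waves in $\WW$ that have the same value of $m$ and satisfy $\psi_y\le-M^{-1}$ throughout the fluid. Let $P_1$ and $P_2$ be their pressures. If $n\ge CK$, then
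\[
\DD(x)\le e^{CK(1+|x|)}\max_{|j|\le n}\bigl|P_1(j/n,0)-P_2(j/n,0)\bigr|,\qquad x\in\R.
\]
\end{corollary}

\begin{proof}
We modify the extension of $\psi_2$. Above $S_2$ replace it by
\[
\chi\psi_2-(1-\chi)C(y-\eta_2),
\]
where $C\ge\sup|\nabla\psi_2|$, and $\chi$ is a non-increasing function of $(y-\eta_2)/\rho$ that equals one near $0$ and vanishes beyond $1$. The derivative bounds of Lemma~\ref{lem:ext} persist, and now $\psi_{2,y}\le-1/(2M)$ everywhere. Also $\psi_1\ge0$ throughout $\Omega_1$. The restrictions on $\zeta$ in Lemma~\ref{lem:diff} served only to secure these two properties between the surfaces. The lemma therefore holds with $h=\eta_1$, $J=\R$ and $T=\emptyset$.

Apply Proposition~\ref{prop:max} with $A=C_1K$, with $a=c$, and with $E$ on the lower boundary, inside the image of $(-1,1)\times\{0\}$. On the bed $w=0$ and $Z=-iw_y$. By \eqref{eq:pressure},
\[
P_1-P_2=-\tfrac12(\psi_{1,y}+\psi_{2,y})w_y\qquad\text{on }B,
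\]
so $\Theta=|Z|\le M|P_1-P_2|$ there. Let $\delta$ be the maximum in the statement. Comparing $z_1$ with the nearest gauge by means of \eqref{eq:local}, we get
\[
\Theta(z_1)\le M\delta+C(A/n)^{1/2}\Theta(z_1).
\]
Hence $\Theta(z_1)\le2M\delta$, and \eqref{eq:global} and \eqref{eq:trace} complete the proof.
\end{proof}

We close by showing that the order in Theorem~\ref{thm:ode} is optimal up to the logarithm. For this we use the following result of Kozlov and Lokharu \cite{KL19}. Consider a laminar flow with non-zero flux and no surface stagnation. Suppose that the linearized problem has exactly $\nu$ positive wave numbers $\kappa_1,\dots,\kappa_\nu$, and that zero is not a wave number. Then the solutions of \eqref{eq:problem} that stay close to the laminar flow are parametrized by the small solutions of a Hamiltonian system in $\R^{2\nu}$, whose Hamiltonian has the quadratic part $\frac12\sum_j(p_j^2+\kappa_j^2q_j^2)$. Since this form is definite, all small initial data give such solutions.

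\begin{example}[Affine vorticity with $\nu$ critical layers]
Let $\nu\ge1$ be an integer, and take
\[
N=(\nu+\tfrac14)\pi,\qquad\gamma(p)=N^2p,\qquad g=1,\qquad Q=\tfrac32.
\]
The laminar flow
\[
\eta=1,\qquad\psi_0(y)=N^{-1}\sin\bigl(N(1-y)\bigr)
\]
is one of those studied in \cite{EEW}. It has non-zero flux, and $\psi_0'$ has exactly $\nu$ zeros in $(0,1)$. With $M=3$, this flow and all solutions sufficiently close to it belong to $\WW$.

The linearized problem has the solution $\cos(\kappa x)\sin(\theta y)/\theta$, where $\theta^2=N^2-\kappa^2$, exactly when $\theta\cot\theta=1$. This equation has no non-zero imaginary roots. Its roots in $[0,N]$ are $\theta=0$, understood as a limit, and one root in each interval $(j\pi+\frac\pi4,j\pi+\frac\pi2)$ with $1\le j\le\nu-1$. There are thus $\nu$ positive wave numbers, and zero is not a wave number.

By the result just quoted, $\WW$ contains a continuous injective image of a ball in $\R^{2\nu}$. Any continuous injection of $\WW$ into a Euclidean space therefore needs at least $2\nu$ coordinates. For these classes, the smallest order $k_{\min}$ of a Lipschitz equation \eqref{eq:ode} satisfied by all profiles obeys
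\[
2\nu\le k_{\min}\le C\nu\sqrt{\log(\nu+1)},
\]
with $C$ independent of $\nu$.
\end{example}

\end{document}
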